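\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Exp}{\mathcal E}
\newcommand{\ind}{\mathbb I}
\newcommand{\ud}{\mathrm d}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cc}[1]{[\![#1]\!]}
\newcommand{\oc}[1]{{]\!]#1]\!]}}
\newcommand{\co}[1]{{[\![#1[\![}}
\newcommand{\oo}[1]{{]\!]#1[\![}}

\begin{document}

\title[The classical no-arbitrage condition with jumps]{The classical no-arbitrage condition in semimartingale financial models with jumps}
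\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $\R^d$-valued semimartingale, we give a necessary and sufficient dual condition for the classical \emph{No Arbitrage} (NA) property, with no assumption on free lunches or on arbitrage of the first kind. The dual objects are absolutely continuous measures that are martingale (or separating) measures up to an arbitrarily small error carried by the jumps. For continuous prices the error vanishes, and we recover the known criterion. With jumps, an example shows that the error cannot be removed. We also obtain a superhedging duality under NA alone.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{No Arbitrage} (NA) condition says that no admissible strategy turns zero capital into a nonnegative, nonzero payoff. With finitely many trading dates, it is equivalent to the existence of an equivalent martingale measure \cite{DMW}. In continuous time that conclusion needs the stronger \emph{No Free Lunch with Vanishing Risk} condition \cite{DS94,DS98,Kab}, which is NA together with \emph{No Arbitrage of the First Kind} (NA$_1$). Condition NA$_1$ has a complete dual theory for general semimartingales; see \cite{KK}. It is natural to ask for the same for NA.

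For continuous prices the answer is known. Condition NA holds if and only if, for every stopping time $\sigma$, the market started at $\sigma$ has an absolutely continuous local martingale measure that is equivalent to the physical measure on $\F_\sigma$. Levental and Skorohod \cite{LS} proved this for complete It\^o models. For all continuous semimartingales, necessity is due to Delbaen and Schachermayer \cite{DS95} and sufficiency to Strasser \cite{Str}. Kabanov and Stricker \cite{KS} extended the criterion to countably many continuous assets. See \cite{Fon15} for a survey.

Much less is known with jumps. As reported in \cite[Section 2]{Str}, the paper \cite{KS} also has an existence statement in which continuity is dropped; the example in \S\ref{ex:sub} shows that such a statement requires some hypothesis beyond NA. Recently, Fukasawa \cite{Fuk} proved that NA yields an equivalent local martingale measure when prices are locally bounded and take values in a locally finite set. To our knowledge, no dual characterisation of NA has been available for general semimartingales.

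The present paper provides one. We attach to each measure a \emph{defect}: the largest expected gain of an admissible strategy, relative to the size of the \emph{jumps} of that strategy. Apart from a local condition, NA holds exactly when, from every stopping time and for every equivalent way of weighting the jumps, there are measures of arbitrarily small defect that dominate a fixed nondegenerate measure. For locally bounded prices, a small defect means that deflated prices become local martingales after a small correction of their jumps.

One step of our argument has a parallel in the work of Acciaio, Fontana and Kardaras \cite{AFK}; see also \cite{Fon14}. They show that giving an agent extra information can destroy NA$_1$ only if a conditional density \emph{jumps} to zero, whereas a density that reaches zero continuously is harmless. This dichotomy also appears here, for information that we choose ourselves. Consider an agent who is told that a certain mean-variance trade-off stays finite. We prove that NA prevents the conditional probability of this event from jumping to zero, and that the strategies of the informed agent transfer to the original market. On that event the superhedgeable claims form a closed set once jumps are controlled, even if NA$_1$ fails. A separation argument then produces the measures.

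Several ingredients are adapted from earlier work. Lemmas~\ref{lem:nojump} and~\ref{lem:rescue} are versions with jumps of arguments in \cite{LS,DS95}. The pointwise optimisation under the constraints imposed by jumps follows \cite{KK}. The sufficiency proof uses the stopping time of \cite{Str,KS}. The passage from closedness to measures is in the tradition of \cite{Yan,DS94}, and convex combinations in a Hilbert space are also used in \cite{Fuk}.

Section~\ref{sec:main} states the results and gives two examples. Section~\ref{sec:cond} constructs the conditioning event. Section~\ref{sec:dual} proves closedness and the main results.

\section{Main Results}\label{sec:main}

\subsection{Probabilistic set-up}

Fix $T\in(0,\infty)$ and a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual hypotheses, with $\F=\F_t=\F_T$ for $t\geq T$. Stopping times take values in $[0,\infty]$. Prices and gains are constant after $T$, and their value at $\infty$ is their value at $T$. A nonnegative martingale $Z$ \emph{jumps to zero} if, with positive probability, $Z_{t-}>0=Z_t$ for some $t$. For a finite measure $\QQ$, we write $\EE_\QQ$ for the integral with respect to $\QQ$.

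Besides standard stochastic calculus \cite{JS}, we use two classical facts.
\begin{itemize}
\item[(AS)] A stochastic integral with respect to a local martingale is a supermartingale if it is bounded below by an integrable random variable \cite{AS}.
\item[(KS)] A convex subset of $L^\infty$ is weak-star closed if it contains the almost sure limits of its uniformly bounded sequences. This follows from the Krein--\v Smulian theorem.
\end{itemize}

\subsection{The market model}

Discounted prices are given by an arbitrary $\R^d$-valued semimartingale $S$. A \emph{gains process} is a vector stochastic integral $X=H\cdot S$, with $X_0=0$. It is \emph{admissible} if it is bounded below by a constant. For a stopping time $\sigma$, let $\X_\sigma$ be the set of admissible gains processes that vanish on $\cc{0,\sigma}$.

\begin{defn}
An \emph{arbitrage} is an $X\in\X_0$ with $X_T\ge0$ and $\PP[X_T>0]>0$. Condition NA holds if there is no arbitrage. Condition NIP (\emph{No Increasing Profit}) holds if there is no nondecreasing arbitrage.
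\end{defn}

Condition NIP is local: it can be read off pointwise from the characteristics of $S$ \cite{KK}.

For a probability $\PP'\sim\PP$, we measure the jumps of a process by
\[
J_{\PP'}(X):=\Big(\EE_{\PP'}\Big[\sum_{t\le T}|\Delta X_t|^2\Big]\Big)^{1/2}.
\]

\begin{defn}
The \emph{defect} $\df_\sigma(\QQ\,|\,\PP')\in[0,\infty]$ of a finite measure $\QQ\ll\PP$ is the infimum of all $\varepsilon\in[0,\infty)$ such that
\[
\EE_\QQ[X_T]\le\varepsilon\,J_{\PP'}(X)\qquad\text{for all $X\in\X_\sigma$ with $J_{\PP'}(X)<\infty$.}
\]
\end{defn}

For locally bounded prices, the defect can be described without reference to strategies.

\begin{prop}\label{prop:defect}
Let $S$ be locally bounded, let $\varepsilon\in[0,\infty)$, and let $Z$ be the density process of $\QQ$ with respect to $\PP'$. Then $\df_\sigma(\QQ\,|\,\PP')\le\varepsilon$ if and only if there is an optional process $w$, vanishing outside $\{\Delta S\ne0\}$, such that $\EE_{\PP'}[\sum_t w_t^2]\le\varepsilon^2$ and
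\begin{equation}\label{eq:corr}
Z\,(S-S^\sigma)-\sum_{\sigma<t\le\,\cdot}w_t\,\Delta S_t
\end{equation}
is a $\PP'$-local martingale.
\end{prop}

\subsection{Main results on the characterisation of NA}

\begin{defn}
Condition M$(\PP')$ holds if, for every stopping time $\sigma$, there are finite measures $\QQ_0,\QQ_1,\ldots\ll\PP$ such that
\[
\QQ_0\sim\PP\ \text{ on }\F_\sigma,\qquad \QQ_n\ge\QQ_0\ \text{ for all }n,\qquad \lim_{n\to\infty}\df_\sigma(\QQ_n\,|\,\PP')=0.
\]
\end{defn}

The measures are not normalised, and their masses may tend to infinity. The first result concerns a \emph{fixed} reference probability.

\begin{thm}\label{thm:fixed}
Suppose that $J_\PP(S)<\infty$. There is no arbitrage $X$ with $J_\PP(X)<\infty$ if and only if \emph{NIP} and \emph{M}$(\PP)$ hold. In that case, the measures $\QQ_n$ can be chosen mutually equivalent, with density processes that do not jump to zero.
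\end{thm}

Letting the reference probability vary gives the central result of the paper.

\begin{thm}\label{thm:main}
For any $\R^d$-valued semimartingale $S$, the following statements are equivalent:
\begin{enumerate}
\item \emph{NA} holds.
\item \emph{NIP} holds, and \emph{M}$(\PP')$ holds for every probability $\PP'\sim\PP$.
\end{enumerate}
In (2), the measures $\QQ_n$ can be chosen mutually equivalent, with density processes that do not jump to zero.
\end{thm}

\begin{rem}
Let $S$ be continuous. Then the sum in \eqref{eq:corr} vanishes, so a nonzero measure of finite defect is a multiple of a local martingale measure for $S-S^\sigma$. Moreover, NIP can be omitted from (2), because the sufficiency proof uses it only to exclude a single jump. Thus Theorem~\ref{thm:main} reduces exactly to the criterion of \cite{LS,DS95,Str}.
\end{rem}

\begin{rem}
With jumps, none of the three new features of (2) can be dropped. A price that stays constant until $T$ and then rises by $0$ or $1$ on a coin toss satisfies M$(\PP')$ for all $\PP'$, but violates NIP. In \S\ref{ex:sub}, NA holds but there is no absolutely continuous local martingale measure. In \S\ref{ex:bets}, NIP and M$(\PP)$ hold but NA fails.
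\end{rem}

\subsection{Main result on superhedging}

For $f\in L^\infty$, set
\[
\pi(f):=\inf\{x\in\R \mid x+X_T\ge f\text{ for some }X\in\X_0\}.
\]

\begin{thm}\label{thm:hedge}
If \emph{NA} holds, then for every $f\in L^\infty$,
\[
\pi(f)=\inf_{\PP'\sim\PP}\ \lim_{\varepsilon\downarrow0}\ \sup\big\{\EE_\QQ[f]\ \big|\ \QQ\ll\PP,\ \QQ[\Omega]=1,\ \df_0(\QQ\,|\,\PP')\le\varepsilon\big\}.
\]
\end{thm}

\subsection{Examples}

Both examples have independent increments, bounded jumps and paths of finite variation. We use the usual augmentation of the natural filtration.

\subsubsection{An example where NA holds without any martingale measure}\label{ex:sub}

Let $T=1/2$, and let $L$ be the driftless subordinator with L\'evy measure $x^{-1}\ud x$ on $(0,1]$. For $0<s\leq T$, put
\[
\lambda_s:=\frac1{s\log(1/s)}\ge e,\qquad h_s:=e^{\lambda_s},\qquad c_s:=\frac{\log(1+h_s)}{h_s}\in(0,1),
\]
and define $S_t:=L_t-\int_0^tc_s\,\ud s$ for $t\le T$.

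\emph{There is no local martingale measure $\QQ\ll\PP$.} Start with unit wealth at time $t>0$ and hold $1/c_s$ shares per unit of wealth. The wealth stays positive and ends at
\[
e^{-(T-t)}\prod_{t<s\le T}(1+\Delta L_s/c_s).
\]
Since $\int_0^T\log(1/c_s)\,\ud s=\infty$, infinitely many jumps satisfy $\Delta L_s>c_s$. The terminal wealth therefore tends to infinity a.s.\ as $t\downarrow0$. Under a local martingale measure its expectation would be at most one, contradicting Fatou's lemma.

\emph{Condition NA holds.} For $t>0$, set
\[
Z^{(t)}:=\exp\Big(\int_t^T\log(1+h_s)\,\ud s\Big)\prod_{t<s\le T}(1+h_s\Delta L_s)^{-1}.
\]
This density does not change $\PP$ on $\F_t$, and it divides the jump intensity after $t$ by $1+h_sx$. As $\int_0^1(1+h_sx)^{-1}\ud x=c_s$, it makes $S-S^t$ a martingale. Furthermore,
\begin{equation}\label{eq:logZ}
\EE\big[(\log Z^{(t)})^-\big]\le\int_t^T\!\!\int_0^1\frac{\log(1+h_sx)}{x}\,\ud x\,\ud s\le2\int_t^T\lambda_s^2\,\ud s=o(1/t)
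\end{equation}
as $t\downarrow0$.

Let $X=H\cdot S$ be admissible with $X_T\ge0$. By (AS), $X_t\ge\EE[Z^{(t)}X_T\,|\,\F_t]\ge0$. Since the jumps of $L$ fill $(0,1]$, we get $H\ge-X_-$ a.e. With $\Sigma_t:=\sum_{s\le t}(\Delta X_s)^+$, truncating $H$ and passing to the limit gives $X_t\le\Sigma_t+\int_0^tX_s\,\ud s$. Hence $X_t\le2\Sigma_t$ by Gronwall's lemma.

Whatever $H$ is, the positive jumps of $X$ have intensity at most $y^{-1}\ud y$, by scale invariance. Fix $\delta>0$ and put $\eta:=e^{-\delta/t}$. On $[0,t]$, the jumps of $X$ in $(0,\eta]$ have expected sum at most $t\eta$, and the expected number of jumps in $(\eta,1]$ is at most $\delta$. Therefore
\[
\PP[X_t>2\eta]\le t+\delta+\PP\Big[\sup_{s\le t}\Delta X_s>1\Big]=\delta+o(1).
\]
Also $\EE[Z^{(t)}X_T\ind_{\{X_t\le2\eta\}}]\le2\eta$, while $\PP[Z^{(t)}<\sqrt\eta]=o(1)$ by \eqref{eq:logZ}. It follows that $\EE[X_T\wedge1]\le2\sqrt\eta+\delta+o(1)$. Letting $t\downarrow0$ and then $\delta\downarrow0$ gives $X_T=0$.

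\emph{The measures in \emph{M}$(\PP)$ for $\sigma=0$.} These can be written down using the compensated killing of \cite{AFK}. Let $\vartheta$ be the first time $s\le t$ with $\Delta L_s>c_s\vee\eta$, and let $D\le\delta$ be the compensator of $\ind_{\co{\vartheta,\infty}}$. Define
\[
\ud\QQ/\ud\PP:=\eta^{-1/2}\,\Exp(-D)_t^{-1}\,\ind_{\{\vartheta>t\}}\,Z^{(t)}.
\]
Under $\QQ/\QQ[\Omega]$, the drift rate of $S$ is $(\eta-c_s)^+$ before $t$ and zero afterwards. Since $\EE\int_0^TH_s^2\,\ud s=2J_\PP(H\cdot S)^2$, (AS) gives $\df_0(\QQ\,|\,\PP)\le e^\delta\sqrt{2t\eta}$. The density is at least one with probability at least $1-\delta-o(1)$. Choose $(\delta_n,t_n)$ so that the defects tend to zero and the exceptional probabilities sum to less than one. Then take for $\QQ_0$ the restriction of $\PP$ to the event where all these densities are at least one.

\subsubsection{An example where one reference probability is not enough}\label{ex:bets}

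Let $T=1$. Define $m_n:=4^n\Pi_n$ recursively, where $\Pi_n:=\prod_{j<n}(1+m_j)$. Let $\xi_n$, $n\geq1$, be independent, equal to $-1$, $m_n$ and $1$ with probabilities $1/4$, $4^{-n}$ and $3/4-4^{-n}$. Put
\[
S_t:=\sum_{n\ge1/t}2^{-n}\xi_n/m_n,\qquad S_0:=0.
\]
A strategy amounts to stakes $a_n$, with gain $a_n\xi_n$ at time $1/n$.

For $a_n=n^{-2}$, the law of large numbers and summation by parts give $nX_{1/n}\to1/2$ a.s. Stop as soon as the gain is smaller than the next stake. This cannot happen immediately, so the stopped process is nonnegative and positive near zero. Stopping it again at a suitable deterministic time gives an arbitrage.

Now let $X$ be admissible with $X_1\ge0$ and $J:=J_\PP(X)<\infty$. After each time $1/n$ the market is finite and arbitrage-free, so $X\ge0$. Hence no stake exceeds current wealth in absolute value, and $X_1\le\Pi_nX_{1/n}$. From $4^{-j}m_j^2\,\EE[a_j^2]\le J^2$ we obtain
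\[
\Pi_n\sum_{j\ge n}\EE|a_j|\le J\sum_{j\ge n}2^{-j}\longrightarrow0.
\]
With probability tending to one, $X_{1/n}\le\sum_{j\ge n}|a_j|$. Thus $X_1=0$. By Theorem~\ref{thm:fixed}, NIP and M$(\PP)$ hold.

\section{Conditioning on a Finite Mean-Variance Trade-off}\label{sec:cond}

In this section and in \S\ref{sub:closed}, we write $J:=J_\PP$ and assume that
\begin{equation}\label{eq:standing}
\text{$J(S)<\infty$, and there is no arbitrage $X$ with $J(X)<\infty$.}
\end{equation}
This implies NIP. Indeed, if $H\cdot S$ is a nondecreasing arbitrage, so is $(H\ind_{\{|H|\le n\}})\cdot S$ for large $n$, and the latter has finite $J$.

\subsection{The constrained mean-variance trade-off}

Write $S=S_0+M+\int b\,\ud A$, where $M$ is a locally square-integrable martingale and $A$ is predictable and increasing. We choose $A$ so that $[S,S]$ has compensator $\int q\,\ud A$ and the jump measure of $S$ has compensator $F_t(\ud x)\,\ud A_t$. The matrix $q-\int xx^\top F(\ud x)$ is nonnegative definite. Below, ``a.e.'' refers to $\PP\otimes\ud A$.

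If a predictable process $H$ satisfies
\begin{equation}\label{eq:int}
\int_0^T\big(H^\top qH+|H^\top b|\big)\,\ud A<\infty\quad\text{a.s.},
\end{equation}
then it is $S$-integrable and $H\cdot S=H\cdot M+\int H^\top b\,\ud A$. In that case $\int H^\top qH\,\ud A$ is the compensator of $[H\cdot S]$, and it dominates $\langle H\cdot M\rangle$. Conversely, \eqref{eq:int} holds whenever $H$ is $S$-integrable and $J(H\cdot S)<\infty$; see \cite[Section III.6]{JS}.

Let $h$ be the orthogonal projection of $b$ on $\ker q$. Then $h\cdot S=\int|h|^2\ud A$, so $h=0$ a.e.\ by NIP. We may thus assume that $b\in\operatorname{range}q$ everywhere. Consider the closed convex sets
\[
C:=\big\{h\in\R^d\ \big|\ F(\{x\mid h^\top x<-1\})=0\big\}.
\]
They satisfy $0\in C$ and $C+\ker q=C$. The function $h\mapsto h^\top b-\frac12h^\top qh$ has a unique maximiser $\rho$ on $C\cap\operatorname{range}q$, and $\rho$ also maximises it on $C$.

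The set $C$ is the zero set of $h\mapsto\int((1+h^\top x)^-)^2F(\ud x)$, which is continuous in $h$ and predictable. By measurable selection we can take $\rho$ predictable, after setting $b,q,F$ to zero on a null set. Define
\[
g:=\rho^\top b,\qquad G(\ud t):=g_t\,\ud A_t.
\]
The first-order condition is $(h-\rho)^\top(b-q\rho)\le0$ for all $h\in C$. It gives
\begin{equation}\label{eq:foc}
0\le\rho^\top q\rho\le g,\qquad\qquad h^\top b\le h^\top q\rho+g\quad\text{for all }h\in C.
\end{equation}
Since $\rho\in C$, we also have $\rho^\top\Delta S\ge-1$.

The random measure $G$ may be infinite, but its atoms are at most one. Indeed, $b\,\Delta A=\Delta A\int xF(\ud x)$ and $F(\R^d)\Delta A\le1$ on $\{\Delta A>0\}$. The Cauchy--Schwarz inequality then gives $(g\Delta A)^2\le\rho^\top q\rho\,\Delta A\le g\Delta A$.

\subsection{Results regarding the explosion of $G$}

\begin{lem}\label{lem:nojump}
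For every stopping time $\sigma$, the event
\[
\{\sigma<\infty,\ G((\sigma,\sigma+t])=\infty\text{ for all }t>0\}
\]
has probability zero.
\end{lem}

\begin{proof}
The event belongs to $\F_\sigma$. Suppose that it is not null, and redefine $\sigma:=\infty$ outside it. By monotone convergence, we can choose recursively numbers $1=t_1>t_2>\cdots\downarrow0$ and $n_k$ such that the predictable sets $E_k:=\{g\le n_k\}\cap\oc{\sigma+t_{k+1},\sigma+t_k}$ satisfy
\[
\PP[\sigma<\infty,\ G(E_k)<1]\le2^{-k}.
\]
Let $B_k$ be the part of $E_k$ up to and including the first time its accumulated $G$-mass reaches one. Then $G(B_k)\le2$. By the Borel--Cantelli lemma, $G(B_k)\ge1$ for all large $k$, a.s.\ on $\{\sigma<\infty\}$.

Set $\phi:=\sum_kk^{-2}\ind_{B_k}$. By \eqref{eq:foc}, $\phi\rho$ satisfies \eqref{eq:int}, and
\[
X:=(\phi\rho)\cdot S=N+\int\phi\,\ud G,\qquad N:=(\phi\rho)\cdot M,
\]
has $J(X)<\infty$ and $\Delta X\ge-\phi$. Put $N_k^*:=\sup_{t\le\sigma+t_k}|N_t|$. Doob's inequality gives $\EE[(N_k^*)^2]\le8\sum_{j\ge k}j^{-4}$, so that $\PP[N_k^*>k^{-5/4}]=O(k^{-1/2})$. Apply the Borel--Cantelli lemma along $k=2^i$. Since $N_k^*$ is nonincreasing, we obtain $N_k^*=O(k^{-5/4})$ a.s. Consequently, a.s.\ on $\{\sigma<\infty\}$ and for all large $k$,
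\[
X_t\ge\sum_{j>k}j^{-2}-N_k^*\ge k^{-2}\qquad\text{for }t\in[\sigma+t_{k+1},\sigma+t_k].
\]

Let $u$ be the process equal to $0$ on $\cc{0,\sigma}$, to $k^{-2}$ on $\co{\sigma+t_{k+1},\sigma+t_k}$, and to $1$ afterwards. Note that $\phi\le u_-$. We have just shown that $\theta:=\inf\{t\mid X_t<u_t\}$ exceeds $\sigma$ on $\{\sigma<\infty\}$. On $\{\theta<\infty\}$ we have $X_\theta\ge u_{\theta-}-\phi_\theta\ge0$. Thus $X^\theta\ge0$, and $X>0$ on $\oo{\sigma,\theta}$. For any $t$ with $\PP[\sigma<t<\theta]>0$, the process $X^{\theta\wedge t}$ contradicts \eqref{eq:standing}.
\end{proof}

From now on, fix a stopping time $\sigma$ and define
\[
\tau_k:=\inf\{t\ge\sigma\mid G((\sigma,t])\ge k\},\qquad I:=\bigcup_{k\ge1}\cc{0,\tau_k},\qquad\Gamma:=\bigcup_{k\geq1}\{\tau_k=\infty\}.
\]
Thus $\Gamma=\{G((\sigma,T])<\infty\}$. This is the event revealed to the informed agent. We claim that
\begin{equation}\label{eq:tau}
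G((\sigma,\tau_k])\le k+1,\qquad\text{and}\qquad G((\sigma,\tau_k])\ge k\ \text{ on }\{\tau_k<\infty\}.
\end{equation}
The first bound holds because atoms are at most one. Where the second fails, $G((\tau_k,\tau_k+t])$ does not tend to zero as $t\downarrow0$. It is then infinite for all $t>0$, which Lemma~\ref{lem:nojump} excludes. In particular, $\tau_k<\tau_{k+2}<\infty$ outside $\Gamma$.

\subsection{Gains processes before the explosion}

Let $\cL$ be the set of processes $X=H\cdot S$ defined on $I$ such that:
\begin{itemize}
\item $H$ vanishes on $\cc{0,\sigma}$, and each $H\ind_{\cc{0,\tau_k}}$ is $S$-integrable;
\item $X$ is bounded below on $I$ by a constant;
\item $J(X)<\infty$, where the jumps are summed over $I$.
\end{itemize}
The terminal value $X_T$ is defined on $\Gamma$. The next result converts an element of $\cL$ into a strategy of the original market, at an arbitrarily small cost.

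\begin{lem}\label{lem:rescue}
Let $\theta$ be a stopping time with $\sigma\le\theta\le\tau_j$ for some $j$, and let $B\in\F_\theta$. Let $X\in\cL$ vanish on $\cc{0,\theta}$ and outside $B$. For all $\delta,K>0$ there is $Y\in\X_\sigma$, vanishing outside $B$, such that $J(Y)<\infty$ and
\[
Y_T\ge K\ \text{ on }B\setminus\Gamma,\qquad Y_T\ge(X_T-\delta)\wedge K\ \text{ on }B\cap\Gamma.
\]
\end{lem}

\begin{proof}
On $I$, define $U:=(\frac12\rho\,\ind_B\ind_{\oo{\theta,\infty}})\cdot S$ and $V:=\Exp(U)$. Since $\Delta U\ge-1/2$, we have $V>0$. Choose $\ell>1$ so large that $X+\delta(\ell-1)\ge K$ on $I$. Let $\kappa$ be the first time in $I$ at which $V\ge\ell$, with $\kappa:=\infty$ if there is none.

For $k\ge j$, put $\kappa_k:=\kappa\wedge\tau_k$ and $e_k:=\EE[[V]_{\kappa_k}]$. As $V_-\le\ell$ up to $\kappa_k$, \eqref{eq:foc} and \eqref{eq:tau} show that $e_k$ is finite and that
\[
e_k\le\frac\ell4\,\EE\Big[\ind_B\int_{(\theta,\kappa_k]}V_-\,\ud G\Big]=\frac\ell2\,\EE[V_{\kappa_k}-1]\le\frac\ell2\big(\ell+\sqrt{e_k}\big).
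\]
Hence $e_k$ and $\EE[V_{\kappa_k}]$ are bounded in $k$.

The inequality $\log(1+y)\ge y-y^2$ for $y\ge-1/2$ gives $V\geq\log V\ge U-[U]$. Therefore
\[
\EE[V_{\kappa_k}]\ge\big(\tfrac12-\tfrac14\big)\,\EE\big[\ind_B\,G((\theta,\kappa_k])\big].
\]
Outside $\Gamma$, \eqref{eq:tau} gives $G((\theta,\tau_k])\ge k-j-1$. It follows that $\kappa<\infty$ a.s.\ on $B\setminus\Gamma$.

Set $Y:=(X+\delta(V-1))^\kappa$, with an integrand that vanishes outside $B$ and after $\kappa$. For $k\geq j$, let $\tau_k'$ equal $\tau_k$ on $B\cap\{\tau_k<\kappa\}$ and $\infty$ elsewhere. The integrand is $S$-integrable on each $\cc{0,\tau_k'}$, and a.s.\ $\tau_k'=\infty$ for large $k$. So $Y$ is a gains process on the whole time interval. It is bounded below, and $J(Y)\le J(X)+\delta\sup_k\sqrt{e_k}$. Finally, $Y_T\ge K$ on $\{\kappa<\infty\}$, and $Y_T\ge X_T-\delta$ on $B\cap\{\kappa=\infty\}\subseteq\Gamma$.
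\end{proof}

We can now show that knowledge of $\Gamma$ is harmless.

\begin{prop}\label{prop:gamma}
The following statements hold:
\begin{enumerate}
\item Let $\QQ\ll\PP$ be a finite measure with $\{\ud\QQ/\ud\PP>0\}=\Gamma$. Then $\QQ\sim\PP$ on every $\F_{\tau_k}$, hence on $\F_\sigma$, and the density process of $\QQ$ does not jump to zero.
\item If $X\in\cL$, $r\ge0$ and $X_T\ge-r$ on $\Gamma$, then $X\ge-r$ on $I$.
\item If $X\in\cL$ and $X_T\ge0$ on $\Gamma$, then $X_T=0$ on $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B:=\{\PP[\Gamma\,|\,\F_{\tau_k}]=0\}$, so that $B\cap\Gamma$ is null. Lemma~\ref{lem:rescue} with $X=0$, $\theta=\tau_k$ and $K=1$ gives $Y_T\ge\ind_B$. By \eqref{eq:standing}, $B$ is null. Thus the density process $Z$ of $\QQ$ is strictly positive at each $\tau_k$, and hence on $I$. Since $\Gamma\in\bigvee_k\F_{\tau_k}$, martingale convergence gives $Z_{\tau_k}\to0$ outside $\Gamma$. There, each $\tau_k$ is strictly smaller than $\zeta:=\lim_k\tau_k$, so $Z_{\zeta-}=0$. Hence $Z$ does not jump to zero.

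(2) Fix $t$, $k$ and $\delta>0$. Put $\theta:=(t\vee\sigma)\wedge\tau_k$ and $B:=\{X_\theta\le-r-2\delta\}$. The process $\ind_B(X-X^\theta)$ belongs to $\cL$, and its terminal value is at least $2\delta$ on $B\cap\Gamma$. Lemma~\ref{lem:rescue} with $K=\delta$ gives $Y_T\ge\delta\ind_B$, so $B$ is null. Right-continuity completes the argument.

(3) By (2), each $X^{\tau_k}$ is a nonnegative gains process with finite $J$. By \eqref{eq:standing}, its terminal value is zero.
\end{proof}

\section{Condition NA and Measures with Small Defect}\label{sec:dual}

\subsection{A closedness result}\label{sub:closed}

We keep assumption \eqref{eq:standing} and the notation of Section~\ref{sec:cond}. In the next result, a bound on the jumps plays the role that NA$_1$ has in \cite{DS94,Kab}.

\begin{prop}\label{prop:closed}
Let $f_n\to f$ a.s.\ on $\Gamma$, with $|f_n|\le1$. Suppose that $X^n\in\cL$ satisfy $J(X^n)\le r$ and $X^n_T\ge f_n$ on $\Gamma$. Then there is $X\in\cL$ with $J(X)\le r$ and $X_T\ge f$ on $\Gamma$.
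\end{prop}

\begin{proof}
By Proposition~\ref{prop:gamma}(2), $X^n\ge-1$. We stop $X^n=H^n\cdot S$ when it first enters $[1,\infty)$, which preserves the hypotheses. Then $|X^n_-|\le1$ wherever $H^n\ne0$. Hence $\Delta X^n\ge-2$, and so $H^n/2\in C$ a.e.\ on $I$. We may also assume that $H^n\in\operatorname{range}q$, because components in $\ker q$ do not contribute to the integral. By \eqref{eq:foc},
\begin{equation}\label{eq:drift}
d^n:=(H^n)^\top q\rho+2g\ind_{\oo{\sigma,\infty}}-(H^n)^\top b\ge0\qquad\text{a.e. on }I.
\end{equation}

We first bound the full quadratic variation of $X^n$. Let $\theta\le\tau_k$ be a stopping time up to which the integral in \eqref{eq:int}, for $H^n$, has finite expectation. Put
\[
e:=\EE\big[[X^n]_\theta\big]=\EE\int_0^\theta(H^n)^\top qH^n\,\ud A.
\]
Integration by parts gives
\[
[X^n]_\theta=(1-X^n_\theta)^2-1+2\int_0^\theta(1-X^n_-)\,\ud X^n.
\]
Here $(1-X_\theta^n)^2\le4+\sup_t|\Delta X^n_t|^2$, and $0\le1-X^n_-\le2$ wherever $H^n\neq0$. Take expectations, and use \eqref{eq:drift}, \eqref{eq:foc}, \eqref{eq:tau} and the Cauchy--Schwarz inequality. This yields
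\[
e\le4+r^2+4\sqrt{(k+1)e}+8(k+1).
\]
So $e$ is bounded by a constant $c_k\geq1$ that depends only on $k$ and $r$. By localisation, the same bound holds for $\theta=\tau_k$.

The sequence $(H^n)$ is therefore bounded in the Hilbert space of predictable processes on $I$ with values in $\operatorname{range}q$ and squared norm
\[
\sum_k2^{-k}c_k^{-1}\,\EE\int_0^{\tau_k}H^\top qH\,\ud A.
\]
After passing to forward convex combinations, $H^n$ converges in this space to some $H$. Such combinations preserve $X^n\ge-1$, $J(X^n)\le r$, \eqref{eq:drift}, and the inequality $\liminf_nX^n_T\ge f$ on $\Gamma$. Passing to a subsequence, we have $H^n\to H$ a.e.\ on $I$. We may also assume that the processes
\[
R^n:=H^n\cdot M+\int\big((H^n)^\top q\rho+2g\ind_{\oo{\sigma,\infty}}\big)\,\ud A
\]
converge a.s., uniformly on each $\cc{0,\tau_k}$, to the process $R$ defined in the same way from $H$.

Now $X^n=R^n-\int d^n\,\ud A$, and $d^n\to d^\infty$ a.e., where $d^\infty\geq0$ is given by \eqref{eq:drift} with $H$ in place of $H^n$. Fatou's lemma, applied path by path, gives on $I$
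\[
\int_0^td^\infty\,\ud A\le\liminf_n\int_0^td^n\,\ud A=R_t-\limsup_nX^n_t\le R_t+1.
\]
Hence each $H\ind_{\cc{0,\tau_k}}$ satisfies \eqref{eq:int}, and
\[
X:=H\cdot S=R-\int d^\infty\,\ud A\ge\limsup_nX^n\qquad\text{on }I.
\]
In particular $X\ge-1$, and $X_T\ge f$ on $\Gamma$. Finally, $J(X)^2=\EE\int_I\int(H^\top x)^2F(\ud x)\,\ud A\le r^2$, again by Fatou's lemma.
\end{proof}

We work with the restriction of $\PP$ to $\Gamma$, which is nonzero by Proposition~\ref{prop:gamma}(1). Define
\begin{align*}
\cC&:=\{f\in L^\infty(\Gamma)\mid f\le X_T\text{ for some }X\in\cL\text{ with }J(X)\le1\},\\
\cZ&:=\{Z\in L^1_+(\Gamma)\mid\EE[Zf]\le1\text{ for all }f\in\cC\},
\end{align*}
and extend elements of $\cZ$ by zero outside $\Gamma$. The set $\cC$ is convex and contains $-L^\infty_+(\Gamma)$. It is weak-star closed, by (KS) and Proposition~\ref{prop:closed} after rescaling. The bipolar theorem therefore gives
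\begin{equation}\label{eq:bipolar}
\cC=\Big\{f\in L^\infty(\Gamma)\ \Big|\ \sup_{Z\in\cZ}\EE[Zf]\le1\Big\}.
\end{equation}
If $X\in\X_\sigma$ and $J(X)<r<\infty$, then $(X_T\wedge m)/r\in\cC$ for all $m$. By monotone convergence,
\begin{equation}\label{eq:Zdef}
\df_\sigma(Z\cdot\PP\,|\,\PP)\le1\qquad\text{for every }Z\in\cZ.
\end{equation}

\subsection{The characterisation of NA}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{Necessity.} Assume \eqref{eq:standing}. We have seen that NIP holds. Fix $\sigma$. By Proposition~\ref{prop:gamma}(3), $\cC$ contains no nonzero $f\ge0$. Applying \eqref{eq:bipolar} to all positive multiples of such an $f$, we get
\begin{equation}\label{eq:unb}
\sup_{Z\in\cZ}\EE[Zf]=\infty\qquad\text{for all }f\in L_+^\infty(\Gamma)\setminus\{0\}.
\end{equation}
It follows that the convex set $\cZ-L^1_+(\Gamma)$ is dense in $L^1(\Gamma)$. Otherwise some nonzero $f\in L^\infty(\Gamma)$ would be bounded above on it. Such an $f$ must be nonnegative, contradicting \eqref{eq:unb}.

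Approximating the constant $n+1$, we find $Z_n\in\cZ$ with $\PP[\Gamma\cap\{Z_n<n\}]\le2^{-n}$. Then $Z_n\ge n$ for all large $n$, a.s.\ on $\Gamma$. Hence
\[
\bar Z:=\sum_{n\ge1}\frac{2^{-n}Z_n}{1+\EE[Z_n]}
\]
belongs to $\cZ$ and is strictly positive on $\Gamma$. Define
\[
\frac{\ud\QQ_n}{\ud\PP}:=\frac{Z_n+\bar Z}{n}\quad(n\ge1),\qquad\qquad\frac{\ud\QQ_0}{\ud\PP}:=\inf_{n\ge1}\frac{Z_n+\bar Z}{n}.
\]
On $\Gamma$, every term in the infimum is strictly positive, and all but finitely many are at least one. So all these densities are strictly positive exactly on $\Gamma$, and Proposition~\ref{prop:gamma}(1) applies to them. By \eqref{eq:Zdef}, $\df_\sigma(\QQ_n\,|\,\PP)\le2/n$. This proves M$(\PP)$ and the last assertion of the theorem.

\emph{Sufficiency.} This part does not use $J(S)<\infty$. Assume NIP and M$(\PP)$. If $X'\in\X_\sigma$ has $J(X')<\infty$ and $X'_T\ge0$, then $\EE_{\QQ_0}[X'_T]\le\EE_{\QQ_n}[X'_T]\to0$. Thus
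\begin{equation}\label{eq:zero}
X'_T=0\qquad\QQ_0\text{-a.e.}
\end{equation}

Suppose that $X$ is an arbitrage with $J(X)<\infty$. For a deterministic time $\sigma$, apply \eqref{eq:zero} to $X':=\ind_{\{X_\sigma<0\}}(X-X^\sigma)$. Since $X_T'\ge X_\sigma^-$ and $\QQ_0\sim\PP$ on $\F_\sigma$, we get $X_\sigma\ge0$. Hence $X\ge0$.

Next take $\sigma:=\inf\{t\mid X_t>0\}$ and $B:=\{\sigma<\infty,\,X_\sigma=0\}\in\F_\sigma$. Apply \eqref{eq:zero} to $X':=\ind_BX^t\in\X_\sigma$ for all rational $t$. It shows that $X$ vanishes identically, $\QQ_0$-a.e.\ on $B$. By the definition of $\sigma$, this forces $\QQ_0[B]=0$, and so $\PP[B]=0$. Then $X^\sigma=X_\sigma\ind_{\co{\sigma,\infty}}$ is a nondecreasing arbitrage, which contradicts NIP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2), and suppose that $X$ is an arbitrage. Let $\PP'$ have density proportional to $(1+\sum_t|\Delta X_t|^2)^{-1}$. Then $J_{\PP'}(X)<\infty$, which contradicts the sufficiency part of the previous proof under $\PP'$.

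Assume (1). Then NIP holds. Given $\PP'\sim\PP$, let $\ud\PP''/\ud\PP'$ be proportional to $(1+\sum_t|\Delta S_t|^2)^{-1}$. This density is bounded by a constant $\gamma^2$, so $J_{\PP''}\le\gamma J_{\PP'}$ and
\begin{equation}\label{eq:change}
\df_\sigma(\,\cdot\,|\,\PP')\le\gamma\,\df_\sigma(\,\cdot\,|\,\PP'').
\end{equation}
Since $J_{\PP''}(S)<\infty$, Theorem~\ref{thm:fixed} gives M$(\PP'')$, and hence M$(\PP')$. Whether a density process jumps to zero is unaffected by an equivalent change of the reference probability. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
We work under $\PP'$ and put $\hat S:=S-S^\sigma$.

Suppose that $w$ exists. By integration by parts, $N:=Z_-\cdot\hat S+[Z,\hat S]-\sum w\Delta\hat S$ is a local martingale. Let $X=H\cdot\hat S\ge-a$, with $J_{\PP'}(X)<\infty$. Then $\EE_{\PP'}[\sum|w\Delta X|]\le\varepsilon J_{\PP'}(X)$, and $H$ is integrable with respect to each of the three terms of $N$. Moreover,
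\[
Z(X+a)-\sum w\Delta X=aZ_0+(X_-+a)\cdot Z+H\cdot N.
\]
The left side is bounded below by an integrable random variable, so it is a supermartingale by (AS). This gives $\EE_\QQ[X_T]\le\varepsilon J_{\PP'}(X)$.

Conversely, let the defect be at most $\varepsilon$. The bounded $X\in\X_\sigma$ with $J_{\PP'}(X)<\infty$ form a linear space, on which $|\EE_\QQ[X_T]|\le\varepsilon J_{\PP'}(X)$. Consider the Hilbert space of optional processes $w$ that vanish outside $\{\Delta\hat S\ne0\}$, with squared norm $\EE_{\PP'}[\sum_tw_t^2]$. The Hahn--Banach and Riesz theorems provide $w$ of norm at most $\varepsilon$ such that
\[
\EE_\QQ[X_T]=\EE_{\PP'}\Big[\sum_tw_t\Delta X_t\Big]
\]
for all such $X$. Choose a localising sequence $(\theta_k)$ up to which $\hat S$ and $\sum|\Delta\hat S|^2$ are bounded. Take $X=(\hat S^i)^{\theta\wedge\theta_k}$, where $\theta$ is any stopping time. We find that \eqref{eq:corr} is integrable with mean zero at every time $\theta\wedge\theta_k$. It is therefore a local martingale.
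\end{proof}

\subsection{Superhedging under NA}

\begin{proof}[Proof of Theorem~\ref{thm:hedge}]
Suppose that $x+X_T\ge f$ with $X\in\X_0$, and choose $\PP'\sim\PP$ with $J_{\PP'}(X)<\infty$. Every probability of defect at most $\varepsilon$ satisfies $\EE_\QQ[f]\le x+\varepsilon J_{\PP'}(X)$. So the right side of the asserted formula is at most $\pi(f)$.

For the reverse inequality, fix $\PP'\sim\PP$ and $x<\pi(f)$. We need probabilities $\QQ$ with $\EE_\QQ[f]>x$ and arbitrarily small defect. By \eqref{eq:change}, we may assume that $\PP'=\PP$ and $J_\PP(S)<\infty$. Then \eqref{eq:standing} holds, and we take $\sigma=0$.

No $X\in\cL$ satisfies $X_T\ge f-x$ on $\Gamma$. Otherwise Lemma~\ref{lem:rescue}, with $\theta=0$, $B=\Omega$ and $K>\|f-x\|_\infty$, would give $\pi(f)\le x+\delta$ for every $\delta>0$. Hence no positive multiple of $f-x$ lies in $\cC$. By \eqref{eq:bipolar}, there are $Z_n\in\cZ$ with $\EE[Z_n(f-x)]\ge n$. Since $f$ is bounded, $\EE[Z_n]\to\infty$. The probabilities $\QQ_n$ with densities $Z_n/\EE[Z_n]$ satisfy $\EE_{\QQ_n}[f]>x$, and by \eqref{eq:Zdef} their defects are at most $1/\EE[Z_n]$.
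\end{proof}

\end{document}
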